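\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools, microtype}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\defi}[1]{\textit{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Betti table of a random edge ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\sim G(n,p)$, and let $I_G\subset R=\kk[x_1,\dots,x_n]$ be generated by the nonedges of $G$. We show that over any field the Betti table of $R/I_G$ is governed by the degrees of the cliques of $G$. For fixed $k$ and $p\to0$, with high probability
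\[
\beta_{i,i+k}(R/I_G)=(1+o(1))\sum_{\sigma}\binom{n-k-\deg\sigma}{i}
\]
simultaneously for all $i\gg p^{-k}$, where $\sigma$ runs over the $k$-cliques and $\deg\sigma$ counts their common neighbors. We determine exactly which entries of row $k$ are nonzero whenever $np^{k-1}\to\infty$ and $n^2(1-p)\to\infty$. In particular cohomological vertex connectivity equals minimum degree in every dimension, which proves a conjecture of Babson and Welker. We also prove the conjecture of Erman and Yang that the rows of the table are asymptotically normally distributed, and we locate their centers.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\kk$ and write $R=\kk[x_1,\dots,x_n]$. A graph $G$ on $[n]$ determines a \emph{coedge ideal} $I_G$, generated by the monomials $x_ux_v$ for which $uv$ is a nonedge of $G$. Every squarefree quadratic monomial ideal arises in this way. The \emph{Betti table} of $R/I_G$ has the graded Betti number $\beta_{i,i+k}=\beta_{i,i+k}(R/I_G)$ in row $k$ and column $i$. This paper concerns two questions about that table when $G$ is the Erd\H{o}s--R\'enyi random graph $G(n,p)$: which entries are nonzero, and how large are they?

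Erman and Yang \cite{EY} proposed these ideals as a model for the asymptotic syzygies of projective varieties \cite{EL,EEL}. They showed that if $n^{-1/d}\ll p\ll1$ then almost all entries in rows $1,\dots,d+1$ are nonzero, and they conjectured that each of these rows is normally distributed \cite[Conjecture 6.4]{EY}. They proved such a statement for the first row when $p=c/n$ with $0<c<1$.

Babson and Welker \cite{BW} asked where the rows end. The last nonzero entry of row $k$ lies in column $n-k-\kappa^{k-1}_\kk(G)$. Here the \emph{cohomological vertex connectivity} $\kappa^{k-1}_\kk(G)$ is the least number of vertices whose deletion leaves a clique complex with nonzero reduced cohomology in degree $k-1$. For $k=1$ this is the usual vertex connectivity, which in a random graph equals the minimum degree by a theorem of Bollob\'as and Thomason \cite{BT}. Babson and Welker conjectured that for every $k$ the number $\kappa^{k-1}_{\F_2}(G)$ equals the minimum degree of a $k$-clique, provided that $p\to0$ and $p\ge n^{-c}$ for a sufficiently small $c=c(k)>0$ \cite[Conjecture 1.6]{BW}. They proved the case $k=2$, with any $c<1/10$.

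Our starting point is the work of Dochtermann and Newman \cite{DN} on the regime $p=n^{-\alpha}$ with $1/(d+1)<\alpha<1/d$. They proved that the table ends with row $d+1$. Over $\Q$ they also showed that $\kappa^{k-1}_\Q(G)\to\infty$ for $k\le d$, which determines the projective dimension. They left open both the lengths of the rows and the distribution of their entries \cite[Sections 6.3 and 6.5]{DN}.

The two problems share a difficulty. By Hochster's formula, $\beta_{i,i+k}$ is a sum of topological Betti numbers over all $\binom n{i+k}$ induced subcomplexes on $i+k$ vertices. In most of the table almost every term of this sum is zero. One therefore has to understand a very rare family of subcomplexes, about which results on a typical random clique complex say little.

\subsection{Our results}
Let $N(\sigma)$ be the set of vertices adjacent to all vertices of $\sigma$. For a $k$-clique $\sigma$ put $\deg\sigma=|N(\sigma)|$, and let $\delta_k$ be the minimum degree of a $k$-clique. Define
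\[
\Phi_{i,k}=\sum_{\sigma\text{ a $k$-clique of }G}\binom{n-k-\deg\sigma}{i}.
\]
An event holds \defi{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$. In the following statements $G\sim G(n,p)$, and the integer $k\ge1$ and the field $\kk$ are arbitrary but fixed.

\begin{theorem}\label{thm:formula}
With high probability
\[
\beta_{i,i+k}(R/I_G)=(1+o(1))\,\Phi_{i,k}
\]
simultaneously and uniformly for all $i$ in the following ranges.
\begin{enumerate}
\item If $p\to0$ and $\psi=\psi(n)\to\infty$ arbitrarily slowly: all $i\ge\psi p^{-k}$, and all $i$ with $\psi p^{-(k-1)}\le i\le p^{-k}/\psi$.
\item If $p$ is bounded away from $0$ and $1$, and $\epsilon>0$ is fixed: all $i\ge\epsilon n$.
\end{enumerate}
\end{theorem}

Thus row $k$ looks like a sum of Koszul complexes, one for each $k$-clique. The error is multiplicative all the way to the end of the row, so the two sides vanish together. This is the main ingredient in our second result.

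\begin{theorem}\label{thm:support}
Suppose that $np^{k-1}\to\infty$ and $n^2(1-p)\to\infty$. Then with high probability
\[
\beta_{i,i+k}(R/I_G)\ne0\quad\Longleftrightarrow\quad k\le i\le n-k-\delta_k .
\]
In particular $\kappa^{k-1}_\kk(G)=\delta_k$ with high probability.
\end{theorem}

This proves the Babson--Welker conjecture, over every field and for a much wider range of $p$, and it answers the question in \cite[Section 6.3]{DN}. Neither hypothesis can be weakened. Indeed $\beta_{k,2k}$ counts the induced copies of the complete $k$-partite graph $K_{2,\dots,2}$, and both hypotheses are needed for such a copy to exist w.h.p.

Next we describe the distribution of the entries along a row.

\begin{theorem}\label{thm:normal}
Suppose that $np^{k-1}\to\infty$ and that $p$ is bounded away from $1$, and put $m=n-\delta_k$. Then with high probability, uniformly in $i=m/2+a\sqrt m/2$,
\[
\frac{\beta_{i,i+k}(R/I_G)}{\sum_j\beta_{j,j+k}(R/I_G)}=\sqrt{\frac2{\pi m}}\,\Bigl(e^{-a^2/2}+o(1)\Bigr).
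\]
\end{theorem}

This establishes the normal distribution conjectured by Erman and Yang throughout their range of $p$, and also for constant $p$. The center is $(n-\delta_k)/2$. It can be replaced by $n/2$, as in their theorem on the first row, exactly when $np^k=o(\sqrt n)$.

Combining Theorem \ref{thm:support} with the regularity theorem \cite[Theorem 1]{DN} gives the shape of the whole table in the regime of Dochtermann and Newman.

\begin{corollary}\label{cor:table}
Let $d\ge1$ and $p=n^{-\alpha}$ with $1/(d+1)<\alpha<1/d$. Over any field, with high probability the nonzero entries of the Betti table of $R/I_G$ are exactly $\beta_{0,0}$ and the $\beta_{i,i+k}$ with $1\le k\le d+1$ and $k\le i\le n-k-\delta_k$.
\end{corollary}

\begin{example}
Take $p=n^{-0.27}$, so that $d=3$. With high probability $\delta_1\sim n^{0.73}$, $\delta_2\sim n^{0.46}$, $\delta_3\sim n^{0.19}$ and $\delta_4=0$. Each of rows $1,\dots,4$ follows a bell curve with standard deviation about $\sqrt n/2$. The last three peak within $o(\sqrt n)$ of $n/2$, while the first peaks about $n^{0.23}$ standard deviations to the left of $n/2$.
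\end{example}

The main new tool is Theorem \ref{thm:filling}. Write $D=np^k$. Roughly speaking, it says that the $(k-1)$-cycles of a random clique complex which avoid the $k$-cliques of low degree are boundaries, apart from a space whose expected dimension is an $e^{-\omega(D)}$ fraction of the number of $k$-cliques. The maximal $k$-cliques form an $e^{-(1+o(1))D}$ fraction. The error is therefore much smaller than the rare event we want to count, and it can be summed over induced subcomplexes.

We mention some further related work. The sharp threshold for vanishing cohomology of the random clique complex itself was found by Kahle \cite{Kah14} over $\Q$, and by DeMarco, Hamm and Kahn \cite{DHK} in degree one over $\F_2$. Two of our ideas have precedents for the Linial--Meshulam complex, whose top faces are independent. Small cocycles are counted by their connected supports in \cite{LM,MW}, and the drop in the rank of homology as faces are added is used in \cite{HKP} and developed in \cite{LP,NP}. On the algebraic side, Erman \cite{Erm} bounds total Betti numbers by Boij--S\"oderberg theory, but those bounds do not separate the rows. Banerjee and Yogeshwaran \cite{BY} study random edge ideals with $p$ close to $1$. Booms-Peot, Erman and Yang \cite{BEY} show that for suitable $p$ the Betti numbers of $R/I_G$ depend on the characteristic. By Theorem \ref{thm:formula}, their leading terms in the stated ranges do not.

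Section \ref{sec:prelim} sets up notation and reduces Theorem \ref{thm:formula} to two estimates. Section \ref{sec:filling} contains the topological core of the paper. We prove Theorem \ref{thm:formula} in Section \ref{sec:formula}, Theorem \ref{thm:support} in Section \ref{sec:support}, and Theorem \ref{thm:normal} in Section \ref{sec:normal}. Section \ref{sec:further} lists some open questions.

\section{Definitions and preliminaries}\label{sec:prelim}

\subsection{Chains and Hochster's formula}
We index faces by their number of vertices. A \defi{complex} on $V$ is a nonempty family $K$ of subsets of $V$ closed under taking subsets; an element of $V$ need not be a face. We write $K[W]$ for the restriction to $W$ and $\lk_K(\rho)$ for the link of $\rho$. For a set $S$ of vertices, $\Delta(S)$ is the clique complex of $G[S]$, the set of $s$-cliques in $S$ is $\Delta_s(S)$, and $f_s(S)=|\Delta_s(S)|$. We abbreviate $f_s=f_s([n])$. For a complex $K$, we let $\Delta_s(K)$ be the set of $s$-cliques of $G$ that are faces of $K$. The empty set is a clique, and every vertex lies in $N(\emptyset)$.

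All chains lie in the augmented chain complex of a full simplex over $\kk$. For a family $E$ of sets of equal size, $C(E)$ is the space of chains supported on $E$ and $Z(E)$ is its subspace of cycles. We write $\partial E$ for $\partial C(E)$. For subspaces $P,P'$ put
\[
[P:P']=\dim\,(P+P')/P'.
\]
This is increasing in $P$ and decreasing in $P'$, and $[P:P'']\le[P:P']+[P':P'']$.

Put $b(S)=\dim\tilde H_{k-1}(\Delta(S);\kk)$. A $k$-clique $\sigma\subseteq S$ is \defi{isolated} in $S$ if $N(\sigma)\cap S=\emptyset$. Let $\iota(S)$ be the number of such cliques. Hochster's formula and double counting give, respectively,
\begin{equation}\label{eq:hochster}
\beta_{i,i+k}=\sum_{|S|=i+k}b(S)\qquad\text{and}\qquad \Phi_{i,k}=\sum_{|S|=i+k}\iota(S).
\end{equation}

\subsection{Isolated cliques and clusters}
Two $k$-cliques are \defi{adjacent} if their union is a $(k+1)$-clique. A \defi{cluster} is a set $T$ of at least two $k$-cliques that is connected under adjacency. Let $V(T)$ be the union of its members, let $N(T)=\bigcup_{\sigma\in T}N(\sigma)\setminus V(T)$, and put $\deg T=|N(T)|$. We say that $T$ is \defi{sealed} in $S$ if $V(T)\subseteq S$ and $N(T)\cap S=\emptyset$. Let $s_M(S)$ count the clusters of at most $M$ cliques that are sealed in $S$.

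\begin{lemma}\label{lem:sandwich}
Let $S$ be a set of vertices.
\begin{enumerate}
\item If no member of $E\subseteq\Delta_k(S)$ is isolated in $S$, then $b(S)\ge\iota(S)-[Z(\Delta_{k-1}(S)):\partial E]$. In particular $b(S)\ge\iota(S)-f_{k-1}(S)$.
\item If $E\subseteq\Delta_k(S)$ and $\Delta_k(S)\setminus E$ contains no cluster of more than $M$ cliques, then
\[
b(S)\le\iota(S)+s_M(S)+[Z(E):\partial\Delta_{k+1}(S)].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The combinations of isolated cliques whose boundary lies in $\partial E$ form a space of at least the stated dimension. Each can be completed to a cycle by a chain on $E$, whereas every boundary has coefficient zero on every isolated clique.

(2) The quotient of $Z(\Delta_k(S))$ by $Z(E)+\partial\Delta_{k+1}(S)$ embeds in the quotient of $C(\Delta_k(S))$ by $C(E)+\partial\Delta_{k+1}(S)$. The latter is dual to the space of cocycles of $\Delta(S)$ that vanish on $E$. This space is spanned by its elements of minimal nonempty support, each of which is determined up to a scalar by its support $T$. Such a $T$ is connected, since restricting a cocycle to a component of its support gives a cocycle. Moreover $S\cap N(T)=\emptyset$, because a vertex in this set would give a $(k+1)$-clique containing exactly one member of $T$. So $T$ is a single isolated clique or a sealed cluster.
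\end{proof}

Define the \defi{remainder} $r_M(S)$ to be the least integer $r\ge0$ such that
\[
\iota(S)-r\le b(S)\le\iota(S)+s_M(S)+r.
\]
It depends only on $G[S]$ and is at most $|S|^k$. From \eqref{eq:hochster} we get
\begin{equation}\label{eq:twosums}
|\beta_{i,i+k}-\Phi_{i,k}|\le\sum_T\binom{n-|V(T)|-\deg T}{i+k-|V(T)|}+\sum_{|S|=i+k}r_M(S),
\end{equation}
where $T$ runs over the clusters of at most $M$ cliques. We will prove Theorem \ref{thm:formula} by bounding these two sums.

For given $i$ write $w(a)=\binom{n-k-a}{i}$, read as $0$ if $n-k-a<i$. The term of $T$ in \eqref{eq:twosums} is at most $w(\deg T)$. For integers $0\le a\le a'$ we have
\begin{equation}\label{eq:w}
w(a')\le(1-i/n)^{a'-a}\,w(a)\qquad\text{and}\qquad\binom{n-a}{i+k}\le n^kw(a).
\end{equation}

\subsection{Random graphs and other tools}
We use Chernoff bounds freely. We also use that $f_s\sim\nu_s:=\binom nsp^{\binom s2}$ w.h.p.\ whenever $s$ is fixed and $\nu_s\to\infty$; see \cite{AS}. We write $\nu=\nu_k$. To prove that something holds w.h.p., it suffices to prove it along some subsequence of every subsequence, and we use this to separate ranges of $p$.

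A cluster can be built from one of its cliques by adding vertices one at a time, each adjacent to $k$ earlier vertices. Hence in $G(n,p)$, for fixed $t$,
\begin{equation}\label{eq:clusters}
\E\,\#\{\text{clusters with $k+t$ vertices}\}=O\bigl(\nu\,(np^k)^t\bigr).
\end{equation}
A cluster of at most $M$ cliques has $t<M$. Given $G[V(T)]$, the other vertices lie in $N(T)$ independently, each with probability at least $(2-p)p^k$. If $p\to0$ and $|T|$ is bounded, this probability is $(|T|-o(1))p^k$.

We need two further known results.

\begin{theorem}[Meshulam \cite{Mes}; see also {\cite[Section 3]{Kah09}}]\label{thm:meshulam}
If every set of at most $2k$ vertices of a graph has a common neighbor, then the reduced homology of its clique complex vanishes in all degrees at most $k-1$.
\end{theorem}

\begin{theorem}[Kruskal--Katona; see \cite{Bol}]\label{thm:KK}
Let $j'\le j\le x$ be positive integers. If a family has at least $\binom xj$ sets of size $j$, then at least $\binom x{j'}$ sets of size $j'$ are contained in its members.
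\end{theorem}

\section{Homology of random subcomplexes}\label{sec:filling}

The goal of this section is the following bound on the remainder. Put $\mu_k=p^{-\binom{k+1}2}$.

\begin{proposition}\label{prop:remainder}
For every $k\ge1$ and $\gamma>0$ there is a constant $M$ with the following property. Suppose that $p\to0$, that $D=|V|p^k\to\infty$, and that $A\subseteq V$ satisfies $|A|\ge|V|/3$. Then
\[
\xi(A,V):=\max_{A\subseteq S\subseteq V}r_M(S)
\]
eventually has expectation at most $e^{-\gamma D}\mu_k$.
\end{proposition}

\subsection{Dense complexes and rich cliques}
Throughout this section $p\to0$ and $D\to\infty$ are arbitrary sequences, and $G$ is a random graph with edge probability $p$ on $(D/p)^{O(1)}$ vertices. Each statement concerns an arbitrary sequence of instances. By choosing a worst instance at each stage, we see that its conclusion is uniform over any family of instances that satisfies its hypotheses uniformly.

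A set has \defi{scale $k$} if its size is $\Theta(Dp^{-k})$. For $0\le s\le k$, the expected number of $s$-cliques in such a set is
\begin{equation}\label{eq:scale}
\Theta(D^s\mu_k/\mu_{k-s}).
\end{equation}
A nonnegative random variable is \defi{$k$-negligible} if its expectation is at most $e^{-\omega(D)}\mu_k$. An event holds \defi{overwhelmingly} if it fails with probability $\exp(-\Omega(D/\sqrt p))$. We may intersect $(D/p)^{O(1)}$ such events. All our random variables are bounded by $(D/p)^{O(1)}$, so the failure of such an event can be ignored when proving negligibility.

A complex $K$ on $V$ is \defi{$r$-dense} if, for every face $\pi$ with at most $r$ vertices, $\pi\cup\{v\}\in K$ for all but $o(|V|)$ vertices $v\in V$. This property is preserved by intersecting boundedly many complexes, and by restricting to $\Theta(|V|)$ vertices. The link of a face $\rho$ with $|\rho|\le r$ is $(r-|\rho|)$-dense.

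Fix a threshold $\theta=\Theta(D)$. A set $\sigma$, not necessarily a clique, is \defi{$B$-rich} if $|N(\sigma)\cap B|\ge\theta$. Let $\cR_j(B)$ be the complex of those sets disjoint from $B$ all of whose $j$-element subsets are $B$-rich. It depends only on the edges with exactly one endpoint in $B$.

\begin{lemma}\label{lem:dense}
Fix $j\ge1$ and $r\ge0$.
\begin{enumerate}
\item Let $W$ and $B$ be disjoint, with $|W|=\Omega(D/p)$ and $|B|p^j\ge2\theta$. Overwhelmingly, for every $(j-1)$-set $\alpha$ disjoint from $B$, the set $\alpha\cup\{v\}$ is $B$-rich for all but $o(|W|)$ vertices $v\in W$. In particular $\cR_j(B)[W]$ is overwhelmingly $r$-dense.
\item Let $K$ be a fixed $r$-dense complex on $W$. Let $U$ contain each element of $W$ independently with probability $q$, where $q|W|=\Omega(D/p)$. Overwhelmingly $q|W|/2\le|U|\le2q|W|$ and $K[U]$ is $r$-dense.
\end{enumerate}
\end{lemma}

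\begin{proof}
(1) Fix $\alpha$. Except with probability $e^{-\Omega(D/p)}$ we have $|N(\alpha)\cap B|\ge3\theta/(2p)$. Given $N(\alpha)\cap B$, the vertices $v\in W\setminus\alpha$ then fail independently, each with probability $e^{-\Omega(D)}$. The probability that at least $|W|/\sqrt D$ of them fail is at most $2^{|W|}\exp(-\Omega(\sqrt D\,|W|))$.

(2) The size estimate is a Chernoff bound. Suppose that each face with at most $r$ vertices fails to extend by at most $\eta|W|$ vertices, where $\eta\to0$, and put $\eta'=6\eta+\sqrt p$. For a given face, the probability that $U$ contains at least $\eta'q|W|$ of these vertices is at most $2^{-\eta'q|W|}$.
\end{proof}

We can now state our main tool. We ultimately need it when $K$ is a simplex, but the general form is what allows an induction through links.

\begin{theorem}\label{thm:filling}
Let $k\ge1$, and let $K$ be a fixed $k$-dense complex on a set $V$ of scale $k$. Let $W,B\subseteq V$ be disjoint sets such that $B$ and $V\setminus(W\cup B)$ have scale $k$. If $E$ is the set of $B$-rich members of $\Delta_k(K[W])$, then
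\[
[Z(E):\partial\Delta_{k+1}(K)]
\]
is $k$-negligible.
\end{theorem}

\subsection{Moving cycles through links}
We first describe a device for moving a cycle into a prescribed set of vertices by repeatedly filling cycles in links.

A \defi{frame} of height $k\ge0$ consists of fixed disjoint sets $B_0,\dots,B_k,B_0',\dots,B_{k-1}'$ of scale $k$, with $|B_s|p^k\ge3\theta$ for all $s$. Let $A_s$ be the union of those with subscript at least $s$, so that $A_k=B_k$ and $A_{k+1}=\emptyset$. We call this a frame \defi{on} $A=A_0$ with \defi{base} $B_k$.

A \defi{ladder} consists of a frame, a fixed complex $Y$ whose faces have at most $k$ vertices, and for each $\rho\in Y$ a possibly random complex $K_\rho$ on $A\setminus\rho$. We require $K_\rho\subseteq K_{\rho'}$ whenever $\rho'\subseteq\rho$. The faces of $Y$ are allowed to meet $A$. For $\rho\in Y$ with $|\rho|=s$, define
\begin{align*}
E_\rho&=\{\pi\in\Delta_{k-s}(K_\rho):\ \pi\subseteq A_{s+1}\cap N(\rho),\ \ \rho\cup\pi\text{ is $B_s$-rich}\},\\
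F_\rho&=\{\pi\in\Delta_{k-s+1}(K_\rho):\ \pi\subseteq A_s\cap N(\rho),\ \ (\rho\setminus\{x\})\cup\pi\text{ is $(B_{s-1}\setminus\rho)$-rich for all $x\in\rho$}\},
\end{align*}
and put $e_\rho=[Z(E_\rho):\partial F_\rho]$. The definitions are arranged so that
\begin{equation}\label{eq:nest}
F_\rho\subseteq E_{\rho\setminus\{x\}}\qquad\text{for all }x\in\rho .
\end{equation}
The next lemma is the usual zigzag in a double complex, with a count of what is lost at each step.

\begin{lemma}\label{lem:zigzag}
Let $X$ be a subcomplex of $Y$ consisting of cliques, and let $E$ be its set of $B_k$-rich faces with $k$ vertices. Put $F=\{\rho\cup\pi:\rho\in X,\ \pi\in F_\rho\}$. Then
\[
[Z(E):\partial F+Z(E_\emptyset)]\le\sum_{\emptyset\ne\rho\in X}e_\rho\qquad\text{and}\qquad[Z(E):\partial F]\le\sum_{\rho\in X}e_\rho .
\]
The same holds if each $F_\rho$ is replaced by a subfamily with the same space $\partial F_\rho$.
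\end{lemma}

\begin{proof}
Identify chains with elements of the exterior algebra $\Lambda$ on the vertices, and let $\wedge:\Lambda\otimes\Lambda\to\Lambda$ be multiplication. Let $\Omega_s$ be the space of elements
\[
y=\sum_{\rho\in X,\ |\rho|=s}\rho\otimes z_\rho\qquad\text{with }z_\rho\in Z(E_\rho)\text{ and }(\partial\otimes1)y=0,
\]
and put $P_s=\wedge(\Omega_s)$. Then $P_k=Z(E)$ and $P_0=Z(E_\emptyset)$.

Let $s\ge1$. The elements of $\Omega_s$ with $z_\rho\in\partial F_\rho$ for all $\rho$ form a subspace of codimension at most $\sum_{|\rho|=s}e_\rho$. For $y$ in this subspace choose $c=\sum\rho\otimes c_\rho$ with $c_\rho\in C(F_\rho)$ and $(1\otimes\partial)c=y$, and put $y'=(\partial\otimes1)c$. Both $\partial\otimes1$ and $1\otimes\partial$ annihilate $y'$, so $y'\in\Omega_{s-1}$ by \eqref{eq:nest}. We have $\wedge(c)\in C(F)$, and the Leibniz rule gives $\partial(\wedge(c))=\wedge(y')+(-1)^s{\wedge}(y)$. Hence $[P_s:\partial F+P_{s-1}]\le\sum_{|\rho|=s}e_\rho$. Summing over $s$ gives the first inequality, and the second follows from the definition of $e_\emptyset$.
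\end{proof}

Call $\rho\in Y$ \defi{admissible} if $K_\rho$ is independent of $G[A\cup\rho]$ and is overwhelmingly $(k-|\rho|)$-dense.

\begin{lemma}\label{lem:loss}
Let $\rho$ be an admissible face with $s$ vertices in a ladder of height $k$. Suppose that $s=k$, or that Theorem \ref{thm:filling} holds for $k-s$. Then $e_\rho$ is $(k-s)$-negligible, and it is independent of $G[\rho]$.
\end{lemma}

\begin{proof}
The families $E_\rho$ and $F_\rho$ are determined by $K_\rho$ and the edges of $G[A\cup\rho]$ not contained in $\rho$. This gives the independence.

Let $K'$ be the complex of faces of $K_\rho[A_s\setminus\rho]$ all of whose $(k-s+1)$-element subsets $\pi$ satisfy the richness condition in the definition of $F_\rho$. That condition involves only edges with an endpoint in $B_{s-1}\setminus\rho$, a set disjoint from $A_s\cup\rho$. Thus $K'$ is independent of $G[A_s\cup\rho]$. It is overwhelmingly $(k-s)$-dense by Lemma \ref{lem:dense}(1). Condition on such a $K'$.

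If $s=k$ then $e_\rho\le1$. Equality requires $\rho$ to have at least $\theta$ common neighbors among the $o(|B_k|)$ vertices of $B_k$ that are not faces of $K'$. The expected number of these neighbors is $o(D)$, so this has probability at most $(o(D)/\theta)^\theta=e^{-\omega(D)}$.

If $s<k$, reveal $V'=A_s\cap N(\rho)$. By Lemma \ref{lem:dense}(2), overwhelmingly $K'[V']$ is $(k-s)$-dense and the sets $V'$, $B_s\cap V'$ and $B_s'\cap V'$ have scale $k-s$. No edge inside $V'$ has been revealed. Now $E_\rho$ is the set of $(B_s\cap V')$-rich members of $\Delta_{k-s}(K'[A_{s+1}\cap V'])$, and $F_\rho=\Delta_{k-s+1}(K'[V'])$. So Theorem \ref{thm:filling} applies.
\end{proof}

Suppose that $Y$ has $O(Dp^{-k})$ vertices. By \eqref{eq:scale}, the sum of $e_\rho$ over the \emph{cliques} $\rho\in Y$ covered by Lemma \ref{lem:loss} is then $k$-negligible.

\subsection{Filling cycles}
We prove Theorem \ref{thm:filling} by adding vertices one at a time. A given $k$-clique lies in the neighborhood of a new vertex with probability $p^k$, and we will see that the new vertex therefore kills at least about a $p^k$ fraction of the surviving homology. This alone would give a bound of the form $e^{-\Omega(D)}$. But almost all homology classes can be represented inside each of $\ell$ disjoint blocks of vertices, which multiplies the rate by an arbitrary constant $\ell$.

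\begin{proof}[Proof of Theorem \ref{thm:filling}]
Suppose first that $k=1$, and let $G'$ be the graph formed by the vertices and edges of $G$ that are faces of $K$. Let $\eta\to0$ sufficiently slowly. Any two disjoint sets of at least $\eta|B|$ vertices of $K[B]$ are joined by at least $\eta^2|B|^2/2$ edges of $K$. So all such pairs of sets are joined in $G'$, except with probability $4^{|B|}\exp(-p\eta^2|B|^2/2)\le e^{-|B|}$. Thus overwhelmingly $G'[B]$ has a component with $(1-o(1))|B|$ vertices. Condition on $G[B]$. A vertex of $E$ not joined to this component in $G'$ has at least $\theta$ neighbors in a specified set of size $o(|B|)$, which has probability $e^{-\omega(D)}$. The number of such vertices is therefore $1$-negligible, and it bounds $[Z(E):\partial\Delta_2(K)]$.

Now let $k\ge2$ and assume the theorem for all smaller values. Enlarging $W$ or decreasing $\theta$ by a constant factor only strengthens the conclusion. We may thus assume that $W$ has scale $k$, and choose disjoint sets $H,Q\subseteq V\setminus W$ such that $B\subset H$, the sets $H\setminus B$ and $Q$ have scale $k$, and every vertex of $Q$ is a face of $K$.

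Fix an integer $\ell\ge1$ and split $W$ into nearly equal parts $W_0,\dots,W_\ell$. Put $W^+=W\setminus W_0$. We take $\theta/D$ small enough for all the frames below. Choose a frame of height $k$ on $H$ with base $B$. For $1\le j\le\ell$ choose one on $W_j$, and call its base $B^j$. Enumerate $Q$ as $v_1,v_2,\dots$ and put
\[
Z=Z(E),\qquad L_t=\partial\Delta_{k+1}\bigl(K[W\cup H\cup\{v_1,\dots,v_t\}]\bigr),\qquad h_t=[Z:L_t].
\]
We claim that, uniformly in $t\ge1$,
\begin{equation}\label{eq:decay}
\E h_t\le(1-p^k)^\ell\,\E h_{t-1}+e^{-\omega(D)}p^k\mu_k.
\end{equation}
This suffices. Indeed $\E h_0=O(D^k\mu_k)$ by \eqref{eq:scale}, so iteration gives
\[
\E h_{|Q|}\le\bigl(O(D^k)e^{-\ell p^k|Q|}+e^{-\omega(D)}\bigr)\mu_k .
\]
Here $p^k|Q|=\Theta(D)$ does not depend on $\ell$, and $\ell$ is arbitrary.

To prove \eqref{eq:decay}, write $v=v_t$ and $K^v=\lk_K(v)$, and reveal $U=N(v)\cap W_0$. By Lemma \ref{lem:dense}(2), overwhelmingly $U$ has scale $k-1$, and $\lk_{K^v}(\rho)[U]$ is $(k-1-|\rho|)$-dense for all $\rho\in K^v[W^+]$ with $|\rho|\le k-1$. From now on we condition on such a $U$. This does not affect the other edges of $G$ or the distribution of $h_{t-1}$. Choose a frame of height $k-1$ on $U$, with base $U'$, and put
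\[
J=\bigl(K^v\cap\cR_k(B)\cap\cR_{k-1}(U')\bigr)[W^+],\qquad E^j=\Delta_k(J[W_j])\subseteq E\quad(1\le j\le\ell).
\]

\smallskip
\emph{Step 1: each block carries almost all of the homology.} We show that
\[
\varepsilon_j:=[Z:L_0+Z(E^j)]
\]
is $k$-negligible for $1\le j\le\ell$. We move cycles first from $W$ to $H$, and then from $H$ to $W_j$. In both moves we apply the first inequality of Lemma \ref{lem:zigzag}, with $X$ the complex of all cliques in $Y$. Its error terms have $\rho\ne\emptyset$, so Lemma \ref{lem:loss} is available by induction.

For the first move use the frame on $H$, let $Y$ consist of the faces of $K[W]$ with at most $k$ vertices, and take
\[
K_\rho=\bigl(\lk_K(\rho)\cap\cR_k(B^j\setminus\rho)\bigr)[H].
\]
This depends only on edges between $H$ and $B^j\setminus\rho$, so every $\rho$ is admissible by Lemma \ref{lem:dense}(1). We have $\partial F\subseteq L_0$, and $E_\emptyset$ is contained in the set $E'$ of $B^j$-rich members of $\Delta_k(K[H])$. Hence $[Z:L_0+Z(E')]$ is $k$-negligible.

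For the second move use the frame on $W_j$, let $Y$ consist of the faces of $K[H]$ with at most $k$ vertices, and take
\[
K_\rho=\bigl(\lk_K(\rho)\cap K^v\cap\cR_k(B\setminus\rho)\cap\cR_{k-1}(U')\bigr)[W_j].
\]
This depends only on edges between $W_j$ and $(B\setminus\rho)\cup U'$. Since $K^v$ is $(k-1)$-dense, every nonempty $\rho$ is admissible. Again $\partial F\subseteq L_0$, and now $E_\emptyset\subseteq E^j$. Hence $[Z(E'):L_0+Z(E^j)]$ is $k$-negligible, and so is $\varepsilon_j$.

\smallskip
\emph{Step 2: completing cliques to cycles in the link of $v$.} Use the frame of height $k-1$ on $U$, let $Y$ consist of the faces of $K^v[W^+]$ with at most $k-1$ vertices, and take
\[
K_\rho=\{\pi\subseteq U:\ \rho\cup\pi\in K^v\cap\cR_k(B)\}.
\]
This depends only on edges meeting $B$. Since $|U|=\Omega(D/p)$, Lemma \ref{lem:dense}(1) and the choice of $U$ show that every $\rho$ is admissible. By a fixed rule choose $\cT_\rho\subseteq F_\rho$ whose boundaries form a basis of $\partial F_\rho$, and put
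\[
\cT=\{\rho\cup\pi:\ \rho\in Y\text{ a clique},\ \pi\in\cT_\rho\}\subseteq E .
\]
The family $\cT$ does not depend on the edges between $v$ and $W^+$. Moreover
\begin{equation}\label{eq:forest}
Z(\cT)=0 .
\end{equation}
Indeed, suppose that $\sum\rho\wedge c_\rho$ is a nonzero cycle with $c_\rho\in C(\cT_\rho)$, and take a largest $\rho$ with $c_\rho\ne0$. As $U$ and $W^+$ are disjoint, we get $\partial c_\rho=0$, contrary to the choice of $\cT_\rho$.

Let $X$ be the complex of cliques in $Y$ that are contained in $N(v)$, and put $\varepsilon_0=\sum_{\rho\in X}e_\rho$. The event $\rho\in X$ is independent of $e_\rho$. By \eqref{eq:scale} and Lemma \ref{lem:loss},
\begin{equation}\label{eq:eps0}
\E\varepsilon_0\le e^{-\omega(D)}\sum_{s=0}^{k-1}p^s\,\frac{\mu_k}{\mu_{k-s}}\,\mu_{k-1-s}=e^{-\omega(D)}p^k\mu_k .
\end{equation}

Let $E^v=\Delta_k(J[N(v)\cap W^+])$, and let $\cT^v$ be the set of members of $\cT$ contained in $N(v)$. Every $(k-1)$-element subset of a member of $E^v$ is a $U'$-rich face of $X$. The second inequality of Lemma \ref{lem:zigzag} therefore gives $[\partial E^v:\partial\cT^v]\le\varepsilon_0$. So for every $c$ in a subspace of $C(E^v)$ of codimension at most $\varepsilon_0$, there is $c'\in C(\cT^v)$ such that $c-c'$ is a cycle. This cycle lies in $Z$. It is supported on cliques of $K^v$ inside $N(v)$, so coning with $v$ shows that it lies in $L_t$. Thus
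\begin{equation}\label{eq:kill}
[C(E^v):C(\cT)+(Z\cap L_t)]\le\varepsilon_0 .
\end{equation}

\smallskip
\emph{Step 3: counting what $v$ kills.} Put $P_0=C(\cT)+(Z\cap L_{t-1})$. For $1\le j\le\ell$ let
\[
P_j=P_{j-1}+C(E^j\cap E^v),\qquad y_j=\dim P_j/P_0,
\]
and let $y_0=0$. By \eqref{eq:forest}, the space $P_0$ has codimension exactly $h_{t-1}-h_t$ in $C(\cT)+(Z\cap L_t)$. So \eqref{eq:kill} implies
\begin{equation}\label{eq:drop}
h_t\le h_{t-1}-y_\ell+\varepsilon_0 .
\end{equation}
By \eqref{eq:forest} we also have $Z\cap P_0=Z\cap L_{t-1}$. Since $Z(E^j)\subseteq Z$, it follows that
\[
[C(E^j):P_0]\ge[Z(E^j):P_0]=[Z(E^j):L_{t-1}]\ge h_{t-1}-\varepsilon_j .
\]
Reveal all edges except those from $v$ to $W^+$, and then reveal the edges from $v$ to $W_1,\dots,W_\ell$ in turn. Before reaching $W_j$ we can choose at least $h_{t-1}-\varepsilon_j-y_{j-1}$ members of $E^j$ that are linearly independent modulo $P_{j-1}$. Each of them then falls in $E^v$ with probability $p^k$. Therefore
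\[
\E(h_{t-1}-y_j)\le(1-p^k)\,\E(h_{t-1}-y_{j-1})+p^k\,\E\varepsilon_j .
\]
Iterating over $j$ and using Step 1, \eqref{eq:eps0} and \eqref{eq:drop}, we obtain \eqref{eq:decay}.
\end{proof}

\subsection{Bounding the remainder}

\begin{proof}[Proof of Proposition \ref{prop:remainder}]
We first bound $b(S)$ from above. Choose a frame of height $k$ on $A$ with nearly equal parts and base $B$. We take $\theta/D$ to be a small constant depending only on $k$. Let $Y$ consist of all subsets of $V$ with at most $k$ elements, and let $K_\rho$ be the full simplex on $A\setminus\rho$. By Theorem \ref{thm:filling} and Lemma \ref{lem:loss}, the sum $\xi_1$ of $e_\rho$ over the cliques in $Y$ is $k$-negligible. For any $S$ with $A\subseteq S\subseteq V$, Lemma \ref{lem:zigzag} applied to the cliques in $S$ gives
\[
[Z(E_S):\partial\Delta_{k+1}(S)]\le\xi_1,
\]
where $E_S$ is the set of $B$-rich $k$-cliques in $S$.

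Call a $k$-clique \emph{poor} if it is not $B$-rich. Let $\xi_2$ count the $k$-cliques in $V$ that belong to a cluster of exactly $M$ poor cliques in $V$. After adding to $E_S$ those of them that lie in $S$, Lemma \ref{lem:sandwich}(2) gives
\[
b(S)\le\iota(S)+s_M(S)+\xi_1+\xi_2 .
\]
For a cluster $T$ of $M$ cliques, $|N(T)\cap B|$ is binomial with mean at least $(3-o(1))M\theta$. If all members of $T$ are poor then it is less than $M\theta$, which has probability at most $e^{-M\theta/4}$. By \eqref{eq:clusters} we get $\E\xi_2=O(D^{k+M}e^{-M\theta/4}\mu_k)$. This is $o(e^{-\gamma D}\mu_k)$ for a large constant $M$.

It remains to show that overwhelmingly $b(S)\ge\iota(S)$ for all these $S$. Split $A$ into halves $A'$ and $A''$. With $D'=D/p$ in place of $D$, the set $A'$ has scale $k-1$. Choose a frame of height $k-1$ on it, with a threshold $\theta'=\Theta(D')$. Let $Y$ consist of all subsets of $V$ with at most $k-1$ elements, and put
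\[
K_\rho=\{\pi\subseteq A'\setminus\rho:\ \text{every $k$-element subset of $\rho\cup\pi$ has a common neighbor in $A''\setminus\rho$}\}.
\]
This complex is independent of $G[A'\cup\rho]$. By Lemma \ref{lem:dense}(1), applied with the original $D$, it is overwhelmingly $(k-1-|\rho|)$-dense. Conditioned on such a $K_\rho$, Lemma \ref{lem:loss} applied with $D'$ gives $\E e_\rho\le e^{-\omega(D/p)}\mu_{k-1}$. So overwhelmingly all $e_\rho$ vanish. Overwhelmingly, too, every $(k-1)$-set has at least $\theta'$ common neighbors in the base.

Lemma \ref{lem:zigzag} now gives $Z(\Delta_{k-1}(S))\subseteq\partial F$, where $F$ consists of $k$-cliques in $S$ with a common neighbor in $A''\subseteq S$. Lemma \ref{lem:sandwich}(1) completes the proof.
\end{proof}

\section{Asymptotics of the Betti numbers}\label{sec:formula}

In this section we prove Theorem \ref{thm:formula}. From now on $D=np^k$. We may assume that $i\le n-k$, since otherwise both sides of the formula vanish. We write $j=i+k$.

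\subsection{Degrees of cliques and clusters}
Fix $M$. Let $X_a$ be the number of $k$-cliques of degree at most $a$. Let $Y_a$ be the number of clusters of degree at most $a$ that have at most $M$ cliques.

\begin{lemma}\label{lem:degrees}
Suppose that $p\to0$.
\begin{enumerate}
\item If $D=\Omega(1)$ and $D=o(\log n)$, then w.h.p.\ $X_0\ge\nu e^{-D}/3$.
\item If $D\to\infty$, then w.h.p.\ $X_{1.1D}\ge\nu/2$, and $Y_a\le2e^{-0.08D}X_a$ for all integers $0\le a\le1.3D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\E X_a=\nu\phi_a$, where $\phi_a=\Pr(\Bin(n-k,p^k)\le a)$. We first show that if $D=\Omega(1)$ and $D,a=O(\log n)$, then
\begin{equation}\label{eq:cheb}
\Pr(X_a<\E X_a/2)\le4/\E X_a+n^{-\Omega(1)} .
\end{equation}
Let $\sigma\ne\sigma'$ be $k$-sets. A vertex outside $\sigma\cup\sigma'$ that is known not to lie in $N(\sigma)$ lies in $N(\sigma')$ with probability at least $p^k(1-p)$. So the probability that both sets have at most $a$ common neighbors outside $\sigma\cup\sigma'$ is at most
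\[
\Pr\bigl(\Bin(n-2k-a,\,p^k(1-p))\le a\bigr)^2\le(1+n^{-\Omega(1)})\,\phi_a^2 .
\]
The last inequality follows by comparing the binomial probabilities term by term, using $p=n^{-1/k+o(1)}$. Also $\E f_k^2=(1+O(\sum_{s=1}^k1/\nu_s))\nu^2=(1+O(1/n))\nu^2$. Hence $\E X_a(X_a-1)\le(1+n^{-\Omega(1)})(\E X_a)^2$, and Chebyshev's inequality gives \eqref{eq:cheb}. Part (1) follows, since there $\E X_0\sim\nu e^{-D}\to\infty$.

Now let $D\to\infty$. The expected number of $k$-cliques of degree greater than $1.1D$ is $o(\nu)$, which gives the first claim in (2). For $x\le1.3D$ and bounded $t$,
\[
\frac{\Pr(\Bin(n-k-t,(2-p)p^k)=x)}{\Pr(\Bin(n-k,p^k)=x)}\le2^xe^{-D+o(D)}.
\]
Since $1.3\log2<0.902$, it follows from \eqref{eq:clusters} that $\E Y_a\le e^{-0.09D}\,\E X_a$ for $a\le1.3D$. By Markov's inequality, w.h.p.\ $Y_a\le e^{-0.08D}\,\E X_a$ for all these $a$. In that case $Y_a=0$ unless $\E X_a\ge e^{0.08D}$. This last inequality forces $D=O(\log n)$, and by \eqref{eq:cheb} w.h.p.\ $X_a\ge\E X_a/2$ for all $a\le1.3D$ that satisfy it.
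\end{proof}

\subsection{Sparse graphs}

\begin{proof}[Proof of Theorem \ref{thm:formula}(1)]
We begin with the range $\psi p^{-(k-1)}\le i\le p^{-k}/\psi$. We may assume that it contains some $i\le n$, so that $\nu\to\infty$. With high probability $f_k\sim\nu$ and $f_{k\pm1}\le\sqrt\psi\,\nu_{k\pm1}$. The average of $f_s(S)$ over the $j$-sets $S$ is $f_s\binom js/\binom ns$. So the averages of $f_{k-1}(S)$ and $f_{k+1}(S)$ are $O(\psi^{-1/2})$ times that of $f_k(S)$. By Lemma \ref{lem:sandwich}(1), both $b(S)$ and $\iota(S)$ lie between $f_k(S)-(k+1)f_{k+1}(S)-f_{k-1}(S)$ and $f_k(S)$. The formula follows from \eqref{eq:hochster}.

Now suppose that $\lambda:=ip^k\ge\psi$. We may assume that $D\ge\psi$, and that either $D=o(\log n)$ or $D=\Omega(\log n)$. Let $\gamma\ge5$ be a constant to be chosen below, and take $M$ from Proposition \ref{prop:remainder}. Put $a_1=\lfloor1.1D\rfloor$ and $a_2=\lceil1.3D\rceil$. By Lemma \ref{lem:degrees}, w.h.p.
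\begin{equation}\label{eq:main}
\Phi_{i,k}\ge\nu\,w(a_1)/2\qquad\text{for all }i.
\end{equation}
We show that both sums in \eqref{eq:twosums} are at most $o(1)\Phi_{i,k}$.

\smallskip
\emph{Clusters.} The function equal to $w(a)$ for $a\le1.3D$, and to $0$ for larger $a$, is nonincreasing. It is therefore a nonnegative combination of the indicator functions of the intervals $[0,a]$ with $a\le1.3D$. By Lemma \ref{lem:degrees}(2), the clusters of degree at most $1.3D$ contribute at most $2e^{-0.08D}\Phi_{i,k}$.

By \eqref{eq:w}, a cluster of larger degree with $k+t$ vertices contributes at most
\[
\binom{n-k-a_2-t}{i-t}\le(2i/n)^t\,w(a_2)\le(2i/n)^te^{-0.2\lambda}\,w(a_1).
\]
By \eqref{eq:clusters}, w.h.p.\ there are at most $\psi\nu D^t$ such clusters for each $t<M$. In view of \eqref{eq:main} and $\psi\le\lambda$, their total is $O(\lambda^Me^{-0.2\lambda})\Phi_{i,k}$.

\smallskip
\emph{Remainders.} Put $n_t=\lceil n/2^t\rceil$, and consider the $t\ge0$ with $n_tp^k\ge\psi$. Let $\bar\xi_t$ be the average of $\xi(A,V)$ over all $A\subseteq V\subseteq[n]$ with $|A|=n_{t+1}$ and $|V|=n_t$. We have $\sum_te^{-n_tp^k}=o(1)$. So Proposition \ref{prop:remainder} and Markov's inequality show that w.h.p.
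\begin{equation}\label{eq:xi}
\bar\xi_t\le e^{-(\gamma-1)n_tp^k}\mu_k\qquad\text{for all these }t.
\end{equation}
Choose $t$ with $n_{t+1}\le j\le n_t$. Averaging over chains $A\subseteq S\subseteq V$ gives
\[
\sum_{|S|=j}r_M(S)\le\binom nj\bar\xi_t\le\binom nje^{-4\lambda}\mu_k\le e^{-4\lambda}\,\nu\,w(0),
\]
where the last step uses $\nu\,w(0)=\binom nj\binom jkp^{\binom k2}\ge\binom nj\lambda^k\mu_k/k!$.

If $j\le n_1$, then
\[
\frac{w(a_1)}{w(0)}=\prod_{0\le a<a_1}\Bigl(1-\frac i{n-k-a}\Bigr)\ge e^{-3\lambda},
\]
and we are done by \eqref{eq:main}. If $j>n_1$ and $D=o(\log n)$, then $D\le3\lambda$. Lemma \ref{lem:degrees}(1) gives $\Phi_{i,k}\ge X_0w(0)\ge e^{-3\lambda}\nu\,w(0)/3$, and we are done again.

It remains to treat $j>n_1$ when $D=\Omega(\log n)$. Here the main term can be far smaller than the bound above, and we use the maximum in the definition of $\xi$. Let $u=\lceil cD\rceil$, with the constant $c$ so large that $n^{2k}(2/3)^{u-a_1}\to0$. Note that $u=o(n)$. Since $\mu_k\le n^k$, we can choose $\gamma$ so that $e^{-(\gamma-1)D}\mu_k<3^{-u}$.

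Call a set \emph{bad} if it is contained in some $S\subseteq[n]$ with $r_M(S)>0$. By \eqref{eq:xi} with $t=0$, the number of bad $n_1$-sets is less than $3^{-u}\binom n{n_1}\le\binom{n-u}{n_1}$. Subsets of bad sets are bad. So by Theorem \ref{thm:KK} there are fewer than $\binom{n-u}j$ bad $j$-sets whenever $n_1\le j\le n-u$. In particular there are none of size $n-u$ or more. Using \eqref{eq:w} and $i\ge n/3$, we conclude that
\[
\sum_{|S|=j}r_M(S)\le n^k\binom{n-u}j\le n^{2k}w(u)\le n^{2k}(2/3)^{u-a_1}w(a_1).
\]
By \eqref{eq:main} this is at most $o(1)\Phi_{i,k}$.
\end{proof}

\subsection{Dense graphs}
When $p$ does not tend to zero, the following deterministic lemma takes the place of Section \ref{sec:filling}. Given $W\subseteq S$, call a clique $\rho\subseteq W$ \defi{open} if $\rho\cup\pi$ has a common neighbor in $S\setminus W$ for every $\pi\subseteq S\setminus W$ with $|\pi|\le2k$.

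\begin{lemma}\label{lem:open}
If every clique in $W$ with fewer than $k$ vertices is open, then $r_M(S)=0$ for all $M\ge2^{|W|}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be obtained from $\Delta(S)$ by deleting the $k$-cliques in $W$ that are not open, together with all faces containing them. Filter its augmented chain complex by the number of vertices in $W$. The successive quotients are direct sums, over faces $\rho\subseteq W$ of $\Gamma$, of the augmented chain complexes of $\Delta(N(\rho)\cap(S\setminus W))$ shifted by $|\rho|$. These have no homology in degrees at most $k-1$. For $|\rho|\le k$ this follows from Theorem \ref{thm:meshulam}, and for $|\rho|>k$ there are no chains in those degrees.

Hence $\tilde H_{k-1}(\Gamma)=\tilde H_{k-2}(\Gamma)=0$. Every $k$-clique of $\Gamma$ meets $W$ in an open clique, so it is not isolated in $S$. Now apply both parts of Lemma \ref{lem:sandwich} with $E=\Delta_k(\Gamma)$.
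\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}(2)]
Fix $\zeta>0$. We claim that for some constant $M$, w.h.p.\ $r_M(S)=0$ for every $S$ in which all $(k-1)$-subsets of $[n]$ have at least $\zeta n$ common neighbors.

We use a standard near-orthogonality argument. For $1\le|\tau|\le3k$, define $\chi_\tau\in\mathbb R^n$ by $\chi_\tau(x)=\prod_{y\in\tau}(\mathbf 1_{xy\in G}-p)$. Then $\|\chi_\tau\|^2\le n$. By Hoeffding's inequality, w.h.p.\ $|\langle\chi_\tau,\chi_{\tau'}\rangle|\le n^{2/3}$ for all $\tau\ne\tau'$. Fix a small $\eta>0$, and suppose that exactly $g$ sets $\tau$ satisfy $|\langle\mathbf 1_S,\chi_\tau\rangle|\ge\eta n$. The Cauchy--Schwarz inequality gives $(g\eta n)^2\le n(gn+g^2n^{2/3})$, so $g\le2/\eta^2$.

Let $W$ be the intersection of $S$ with the union of these $g$ sets, so that $|W|\le6k/\eta^2$. Let $\rho\subseteq W$ and $\pi\subseteq S\setminus W$, with $|\rho|<k$ and $|\pi|\le2k$. Expand the indicator function of $N(\rho\cup\pi)$ in terms of the $\chi_\tau$. Every $\tau$ that meets $\pi$ has $|\langle\mathbf 1_S,\chi_\tau\rangle|<\eta n$, so
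\[
|N(\rho\cup\pi)\cap S|\ge p^{|\pi|}|N(\rho)\cap S|-2^{3k}\eta n\ge(p^{2k}\zeta-2^{3k}\eta)n .
\]
For small $\eta$ this exceeds $|W|$, and Lemma \ref{lem:open} proves the claim.

With high probability every $s$-set with $s\le k+1$ has $(p^s+o(1))n$ common neighbors. Put $u=\lfloor(p^{k-1}-2\zeta)n\rfloor$. A set $S$ not covered by the claim avoids $N(\rho)\setminus S'$ for some $(k-1)$-set $\rho$ and some $\lceil\zeta n\rceil$-set $S'$, and $|N(\rho)\setminus S'|\ge u$. So for $i\ge\epsilon n$, \eqref{eq:w} gives
\[
\sum_{|S|=j}r_M(S)\le n^{2k}\binom n{\lceil\zeta n\rceil}\binom{n-u}j\le n^{3k}\binom n{\lceil\zeta n\rceil}(1-\epsilon)^{u-\delta_k}\,w(\delta_k).
\]
As $\delta_k=(p^k+o(1))n$, this is $e^{-\Omega(n)}w(\delta_k)$ when $\zeta$ is small. Finally, there are $n^{O(1)}$ clusters in \eqref{eq:twosums}. Each has degree at least $(2-p-o(1))p^kn$, and so contributes $e^{-\Omega(n)}w(\delta_k)$. Since $\Phi_{i,k}\ge w(\delta_k)$, the result follows.
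\end{proof}

\section{Nonzero entries and cohomological vertex connectivity}\label{sec:support}

Here we prove Theorem \ref{thm:support}. The Taylor resolution shows that $\beta_{i,i+k}=0$ for $i<k$. For the left part of the row we use cross-polytopes, as in \cite{Kah09,EY,BW}. By a \defi{cross-polytope} we mean an induced complete $k$-partite subgraph $K_{2,\dots,2}$, whose clique complex is a $(k-1)$-sphere.

\begin{lemma}\label{lem:cross}
If a $k$-clique $\sigma$ lies in a cross-polytope, then $\beta_{i,i+k}\ne0$ for $k\le i\le n-k-\deg\sigma$.
\end{lemma}

\begin{proof}
The cross-polytope is disjoint from $N(\sigma)$, so it is contained in an $(i+k)$-set $S$ disjoint from $N(\sigma)$. Its fundamental cycle involves $\sigma$, which is isolated in $S$. Thus $b(S)\ne0$.
\end{proof}

Let $\bar b_j$ be the average of $b(S)$ over the $j$-sets $S$. This is the normalized Betti number $\beta_{j-k,j}/\binom nj$ of \cite{DN}.

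\begin{lemma}\label{lem:bounded}
If $np^{k-1}\to\infty$ and $D=O(1)$, then w.h.p.\ $\delta_k=0$, and $\bar b_j=\Omega(\nu)$ uniformly for $n/4\le j\le n$.
\end{lemma}

\begin{proof}
With high probability $f_k\sim\nu$ and $f_{k-1}=o(\nu)$. Also $X_0=\Omega(\nu)$ w.h.p. This is Lemma \ref{lem:degrees}(1) if $D=\Theta(1)$, and it follows from $f_{k+1}=o(\nu)$ if $D\to0$. Lemma \ref{lem:sandwich}(1) now gives $\bar b_j\ge X_0\binom jk/\binom nk-f_{k-1}=\Omega(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support} for $p$ bounded away from $1$]
With high probability $G$ contains a cross-polytope. For $p\le1/2$ this is the case $\beta_{k,2k}\ne0$ of \cite[Theorem 1.6]{EY}, and otherwise it follows by considering $\lfloor n/2k\rfloor$ disjoint sets of $2k$ vertices. Also w.h.p.\ every $k$-clique has degree at most $(p^k+o(1))n$. By Lemma \ref{lem:cross}, $\beta_{i,i+k}\ne0$ for $k\le i\le(1-p^k)n/2$, and all these $i$ are at most $n-k-\delta_k$.

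If $D=O(1)$, the remaining columns are covered by Lemma \ref{lem:bounded}. If $D\to\infty$, they are covered by Theorem \ref{thm:formula}, because $\Phi_{i,k}\ne0$ exactly when $i\le n-k-\delta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support} for $p\to1$]
We work with the complement $\bar G\sim G(n,q)$, where $q=1-p$. Let $\bar N[\rho]$ consist of $\rho$ and all vertices with a $\bar G$-neighbor in $\rho$. Then $m=n-\delta_k$ is the maximum of $|\bar N[\sigma]|$ over the $k$-cliques $\sigma$ of $G$. Fix a maximizer $\sigma$. A \emph{private neighbor} of $x\in\sigma$ is a vertex whose only $\bar G$-neighbor in $\sigma$ is $x$. It suffices to prove the following two statements w.h.p.
\begin{enumerate}
\item[(a)] One can choose a private neighbor of each $x\in\sigma$ so that the chosen vertices are independent in $\bar G$.
\item[(b)] $b(S)=0$ whenever $|S|>m$.
\end{enumerate}
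Indeed (a) places $\sigma$ in a cross-polytope, so that Lemma \ref{lem:cross} applies. Passing to a subsequence, we are in one of two cases.

\smallskip
\emph{Case 1: $nq\le n^{-c}$ for some constant $c>0$.} Then w.h.p.\ $\bar G$ is a forest. For (b) we use the familiar leaf argument for independence complexes (cf.\ \cite{EH}). We show by induction on $k\ge0$ that if $\tilde H_{k-1}(\Delta(S))\ne0$, then $S\subseteq\bar N[\tau]$ for some $k$-clique $\tau\subseteq S$. For $k=0$ the set $S$ is empty. For $k\ge1$, the forest $\bar G[S]$ is nonempty and has no isolated vertex, so it has a leaf. Let $x$ be the neighbor of this leaf. Then $\Delta(S\setminus\{x\})$ is a cone, so $\tilde H_{k-1}(\Delta(S))\cong\tilde H_{k-2}(\Delta(S\setminus\bar N[x]))$. Add $x$ to the clique given by induction.

For (a), suppose first that $n^3q^2=O(1)$. Then w.h.p.\ all components of $\bar G$ have at most three vertices, and more than $k$ of them contain an edge. Each $x\in\sigma$ has a private neighbor, since otherwise we could improve $\sigma$ by moving $x$ to an unused component with an edge. So the vertices of $\sigma$ lie in distinct components, and (a) holds.

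If instead $n^3q^2\to\infty$, then w.h.p.\ more than $k$ components have a vertex of degree at least two. By the same exchange, each $x\in\sigma$ has two private neighbors. This gives $k$ disjoint stars in a forest. They can be ordered so that each sends at most one edge to the earlier ones, and we choose the private neighbors greedily in that order.

\smallskip
\emph{Case 2: $nq\ge n^{-o(1)}$.} Let $L$ be the maximum degree of $\bar G$. We claim that w.h.p.\ $L\to\infty$, any two vertices have $o(L)$ common $\bar G$-neighbors, and more than $k(L+1)$ vertices have $\bar G$-degree at least $L/7$.

If $nq\ge\log^2n$, this follows from Chernoff bounds. Otherwise w.h.p.\ $\bar G$ contains no $K_{2,3}$ and $L=O(\log^2n)$. Put $\phi(t)=\Pr(\Bin(\lceil n/2\rceil,q)\ge t)$, and let $t$ be the largest integer with $\phi(t)\ge n^{-1/2}$. Then $t\to\infty$. Split $[n]$ into two halves. By independence, w.h.p.\ at least $\sqrt n/4$ vertices of the smaller half have at least $t$ neighbors in the other. The function $\phi$ is submultiplicative, so $\phi(3(t+1))\le n^{-3/2}$. Hence w.h.p.\ $L<6(t+1)\le7t$, which proves the claim.

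Every clique $\rho$ of $G$ with fewer than $k$ vertices can therefore be extended to a $k$-clique using vertices of $\bar G$-degree at least $L/7$. By the bound on common neighbors,
\begin{equation}\label{eq:gain}
|\bar N[\rho]|\le m-L/8 .
\end{equation}
So each $x\in\sigma$ has at least $L/8-1$ private neighbors. Any other vertex is $\bar G$-adjacent to only $o(L)$ of them, and a greedy choice gives (a).

For (b), let $|S|>m$. If $|S|>2k(L+1)$, then Theorem \ref{thm:meshulam} applies to $G[S]$. Otherwise let $W$ be the set of vertices of $S$ that have at least $L/(20k)$ neighbors in $\bar G[S]$. The bound on common neighbors gives $|W|=O(1)$. By \eqref{eq:gain}, a clique in $W$ with fewer than $k$ vertices, together with at most $2k$ vertices of $S\setminus W$, has at least $L/8-L/10-O(1)>0$ common $G$-neighbors in $S\setminus W$. So $r_M(S)=0$ for a constant $M$, by Lemma \ref{lem:open}.

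We have $\iota(S)=0$ because $|S|>m$. Suppose that a cluster $T$ of at most $M$ cliques is sealed in $S$, and take adjacent members $\rho\cup\{x\}$ and $\rho\cup\{y\}$. Then
\[
S\subseteq V(T)\cup\bar N[\rho]\cup\bigl(\bar N[x]\cap\bar N[y]\bigr).
\]
By \eqref{eq:gain} this set has fewer than $m$ elements, a contradiction. Thus $s_M(S)=0$, and $b(S)=0$.
\end{proof}

\section{Normal distribution in the rows}\label{sec:normal}

By Theorem \ref{thm:formula}, a row is essentially a mixture of binomial distributions, and the cliques of nearly minimum degree carry almost all of the weight. When $D$ is bounded we show instead that the normalized Betti numbers vary slowly.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Suppose first that $D\to\infty$. With high probability $m=\Omega(n)$. Put $m_\sigma=n-k-\deg\sigma$ and $\Sigma=\sum_\sigma2^{m_\sigma}\ge2^{m-k}$. Then
\[
\frac{\Phi_{i,k}}\Sigma=\sum_\sigma\frac{2^{m_\sigma}}\Sigma\,\Pr\bigl(\Bin(m_\sigma,1/2)=i\bigr).
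\]
The cliques with $\deg\sigma>\delta_k+(k+1)\log_2n$ have total weight at most $1/n$. All others have $m_\sigma=m-O(\log n)$. The de Moivre--Laplace local limit theorem therefore gives
\[
\frac{\Phi_{i,k}}\Sigma=\sqrt{\frac2{\pi m}}\,\bigl(e^{-a^2/2}+o(1)\bigr)
\]
uniformly in $i$. For $i<\epsilon n$, both $\beta_{i,i+k}$ and $\Phi_{i,k}$ are at most $n^k\binom n{i+k}$, which is less than $\Sigma/n^2$ if the constant $\epsilon$ is small. For $i\ge\epsilon n$ they agree up to a factor $1+o(1)$ by Theorem \ref{thm:formula}. So the row sum is $(1+o(1))\Sigma$, and the result follows.

Now suppose that $D=O(1)$. By Lemma \ref{lem:bounded}, w.h.p.\ $m=n$ and $\bar b:=\bar b_{\lfloor n/2\rfloor}=\Omega(\nu)$. Also w.h.p.\ $f_k\sim\nu$ and $f_{k+1}\le n^{1/10}\nu$. Deleting a vertex from $S$ changes $b(S)$ by at most the number of $k$-cliques and $(k+1)$-cliques through that vertex. Averaging gives
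\[
|\bar b_j-\bar b_{j-1}|\le(k+1)(f_k+f_{k+1})/j .
\]
Hence $\bar b_j=(1+o(1))\bar b$ for $|j-n/2|\le n^{2/3}$, while $\bar b_j\le f_k=O(\bar b)$ for all $j$. Since $\beta_{i,i+k}=\binom n{i+k}\bar b_{i+k}$, the local limit theorem again completes the proof.
\end{proof}

\section{Further thoughts and open questions}\label{sec:further}

\subsection{The remaining columns}
For $p\to0$, Theorem \ref{thm:formula} omits the columns $i=O(p^{-(k-1)})$ and $i=\Theta(p^{-k})$, where we determine only which entries are nonzero. For $i\sim cp^{-k}$ we expect $\beta_{i,i+k}/\Phi_{i,k}$ to converge to a function of $c$. Over $\Q$, the law of large numbers of Kanazawa \cite{Kan} suggests what this function should be.

\subsection{Rows of growing index}
For constant $p$ the table has $\Theta(\log n)$ rows, and our results apply to each fixed row. For which $k=k(n)$ does $\kappa^{k-1}_\kk(G)=\delta_k$ continue to hold in $G(n,1/2)$?

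\subsection{Generators of higher degree}
Dochtermann and Newman \cite[Section 6.1]{DN} propose a model for random squarefree monomial ideals generated in any fixed degree. Lemmas \ref{lem:sandwich} and \ref{lem:zigzag} have analogues for arbitrary simplicial complexes, and it would be interesting to know whether Theorem \ref{thm:formula} extends to that model.

\end{document}
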